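# A Counting Proof of the Optimal Resource Allocation for Coded Distributed Computing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu, Li, Maddah-Ali and Avestimehr determined the minimum execution time of a coded MapReduce computation, and the minimum number of servers that achieves it, for both sequential and parallel implementations. Their converse rests on an entropy inequality proved by induction over all subsets of servers. We give a complete proof of their two theorems that needs neither this inequality nor any entropy calculation. The converse consists of a pigeonhole count, averaged over a random ordering of the output functions, followed by Jensen's inequality. The key observation is that the server reducing the first function contributes nothing to the count. This yields one inequality, valid for any number of files, from which both the execution time and the number of servers follow.

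## I. Introduction

Spreading a MapReduce job over many servers shortens the computation, but the servers must then exchange their intermediate results. Coded Distributed Computing [2] reduces this traffic by mapping each file at several servers and multicasting coded messages. Yu, Li, Maddah-Ali and Avestimehr [1] found the best design when the number of servers is unrestricted. To compute $Q$ functions, it uses $Q$ *solvers*, which reduce one function each, and some *helpers*, which do all the transmitting. They proved that this design is the fastest possible, and that no equally fast design has fewer servers.

The second claim is the delicate one, because its proof must show that a transmission by a solver is strictly less useful than one by a helper. In [1] this comes from a general entropy inequality with a long inductive proof. We address the following question:

- *Is there a direct reason why the solvers must be silent in an optimal scheme?*

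There is. Order the functions at random. Keep an intermediate value only if its function precedes every function whose solver can compute that value, and set all other values to zero. The messages then determine the values that were kept, which bounds the communication load from below. But the solver of the first function sees only zeros, so its message can be left out of the count. On average, a fraction at least $1/Q$ of all bits sent by solvers is therefore spent *in addition to* the lower bound. A scheme that meets the bound must leave the transmitting to the helpers, and so needs enough helpers to map the files.

This argument replaces the induction of [1]. It also removes the steps of [1] that duplicate servers, merge the helpers into one node, and analyze the cases of equality.

**Related Work.** Lemma 1 of [1] charges $d/(s+d-1)$ for each value available at $s$ servers and needed by $d$ others. Its proof extends the induction of [2]. Krishnan, Natarajan and Lalitha [3] obtained the same bound for general data exchange, again by induction, and used it to shorten several known converses. Cao, Yi, Chen and Wu [4] treated limited numbers of servers, with a converse that invokes the lemma of [1]. To our knowledge, the existing proofs of the minimum number of servers all pass through this inequality.

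Our tools come from index coding and caching. The counting step is an instance of the acyclic subgraph bound [5], in the multi-sender form of Sadeghi, Arbabjolfaei and Kim [6, Corollary 2], which counts only senders holding a message of the acyclic set. We include its short proof. Averaging over orderings is the method of [7], [8] for caching with uncoded placement, and the probability calculation is that of the Caro–Wei bound [9]. Used as in [7], [8], the method gives the minimum time, but it does not distinguish between senders and so does not give the number of servers. Yapar, Wan, Schaefer and Caire [10] applied it to each sender separately, under a one-shot restriction on delivery. We need no such restriction.

Our contribution is the use of the first solver to penalize transmissions by solvers, and a convexity step that turns this penalty into a bound on the number of helpers. The achievability scheme is that of [1], which builds on [11]. We only merge its cases.

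Section II gives the model and Section III states the theorems. Sections IV and V prove achievability and the converse, and Section VI concludes. The key lemma is proved in the Appendix.

## II. Problem Formulation

We use the model of [1] and write $[n]=\{1,\dots,n\}$. There are $Q$ output functions and $N$ input files. Mapping file $n$ produces the intermediate values $v_{1,n},\dots,v_{Q,n}\in\{0,1\}^T$, and reducing function $q$ requires $v_{q,1},\dots,v_{q,N}$. We view these values as a $Q\times N$ array, so that function $q$ requires row $q$. A scheme with $K$ servers has three phases.

**Map Phase.** Server $k$ maps a set $\mathcal M_k\subseteq[N]$ of files and learns the corresponding columns. Every file is mapped by at least one server.

**Shuffle Phase.** Server $k$ multicasts a message $X_k\in\{0,1\}^{\ell_k}$, which is a function of the columns it knows.

**Reduce Phase.** Server $k$ reduces a set $\mathcal W_k$ of functions, and these sets partition $[Q]$. The scheme is *valid* if, for every array, each server $k$ can recover the rows in $\mathcal W_k$ from its columns and $X_1,\dots,X_K$. All schemes below are valid.

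We call server $k$ a *solver* if $\mathcal W_k\neq\emptyset$, and a *helper* otherwise. The *solver of $q$* is the server that reduces function $q$.

**Definition 1 (Loads).** The peak computation load and the communication load are
$$p=\frac{\max_k|\mathcal M_k|}{N},\qquad L=\frac{\sum_k\ell_k}{QNT}.$$

For constants $c_{\rm m},c_{\rm s},c_{\rm r}>0$, the execution times of the two implementations are
$$T_{\rm sequential}=c_{\rm m}p+c_{\rm s}L+c_{\rm r}\max_k|\mathcal W_k|,$$
$$T_{\rm parallel}=\max\{c_{\rm m}p,\;c_{\rm s}L\}+c_{\rm r}\max_k|\mathcal W_k|.$$

**Problem 1 (Optimal Resource Allocation).** For either implementation, let $T^*(K)$ be the infimum of the execution time over all $N$ and all schemes with $K$ servers. Find $T^*=\inf_K T^*(K)$. Also find the least $K$ with $T^*(K)=T^*$, denoted by $K^*$, if it exists.

In [1] the problem is posed for large $N$. Remark 3 explains why the answer does not depend on how this limit is formalized.

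## III. Main Results

Let $f:[0,Q]\to[0,1]$ be the function that is linear between consecutive integers and satisfies
$$f(j)=\frac{Q-j}{Q(j+1)},\qquad j=0,1,\dots,Q.$$
Its slope on $[j,j+1]$ is
$$-\frac{Q+1}{Q(j+1)(j+2)}. \tag{1}$$
Hence $f$ is strictly decreasing and convex, and it is the lower convex envelope of the points $(j,f(j))$.

**Theorem 1 (Sequential Implementation [1]).** Let $r^*$ be the largest minimizer of $c_{\rm m}r/Q+c_{\rm s}f(r)$ over $r\in\{0,1,\dots,Q\}$. Then
$$T^*_{\rm sequential}=c_{\rm m}\frac{r^*}{Q}+c_{\rm s}\frac{Q-r^*}{Q(r^*+1)}+c_{\rm r}. \tag{2}$$
Finitely many servers achieve this time if and only if $r^*\neq0$, and in that case
$$K^*_{\rm sequential}=\begin{cases}Q+\lceil Q/r^*\rceil,&0<r^*<Q,\\ Q,&r^*=Q.\end{cases}$$

**Theorem 2 (Parallel Implementation [1]).** Let $r^*$ minimize $\max\{c_{\rm m}r/Q,\,c_{\rm s}f(r)\}$ over $r\in[0,Q]$. Then
$$T^*_{\rm parallel}=\max\Big\{c_{\rm m}\frac{r^*}{Q},\;c_{\rm s}f(r^*)\Big\}+c_{\rm r}. \tag{3}$$
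Finitely many servers achieve this time, and
$$K^*_{\rm parallel}=\begin{cases}Q+\lceil Q/r^*\rceil,&r^*\le Q-1,\\ Q+\lceil Q(Q-r^*)/r^*\rceil,&r^*>Q-1.\end{cases}$$

**Remark 1.** In Theorem 1 the objective is linear between consecutive integers, so $r^*$ is also its largest minimizer over $[0,Q]$. In Theorem 2 the first term increases strictly from $0$ and the second decreases strictly to $0$. So $r^*$ is unique, lies in $(0,Q)$, and satisfies $c_{\rm m}r^*/Q=c_{\rm s}f(r^*)$.

**Remark 2.** Define
$$m(r)=\min\{1,\;Q-r\}.$$
This function is also linear between consecutive integers. At an integer $j$ it equals $1$ if $j<Q$ and $0$ if $j=Q$. All four formulas for the number of servers read
$$K^*=Q+\Big\lceil \frac{Q\,m(r^*)}{r^*}\Big\rceil. \tag{4}$$

**Remark 3.** Let $\tau$ denote the right-hand side of (2) or (3). We prove the following statements, which together imply both theorems.

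1. If $r^*>0$, the number of servers in (4) achieves time $\tau+O(1/N)$. If $r^*$ is rational, as it always is in Theorem 1, the time is exactly $\tau$ for all multiples $N$ of a suitable integer. If $r^*=0$, times arbitrarily close to $\tau$ are achievable.
2. Every scheme, for every $N$, takes time at least $\tau$.
3. Suppose that $K$ is smaller than (4), or that $r^*=0$ and $K$ is arbitrary. Then there is a $\delta>0$, independent of $N$ and $T$, such that every scheme with $K$ servers takes time at least $\tau+\delta$.

## IV. Achievability Schemes

### A. Illustrative Example

Take $Q=2$, $N=4$ and $c_{\rm m}=c_{\rm s}$, so that $r^*=1$ in Theorem 1. The two solvers map files $\{1,3\}$ and $\{2,4\}$. One helper maps $\{1,2\}$ and sends $v_{1,2}\oplus v_{2,1}$. A second helper maps $\{3,4\}$ and sends $v_{1,4}\oplus v_{2,3}$. Each solver cancels the terms it knows and completes its row. Four servers thus achieve $p=1/2$ and $L=1/4=f(1)$.

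### B. General Description

Fix $r\in(0,Q]$. We achieve $p=r/Q$ and $L=f(r)$, up to rounding, with $Q$ solvers and $h=\lceil Q\,m(r)/r\rceil$ helpers. Solver $q$ reduces function $q$.

If $r=Q$, then $h=0$, every solver maps every file, and nothing is sent. So assume $r<Q$. Choose weights $w_0,\dots,w_Q\ge0$, supported on $\{\lfloor r\rfloor,\lceil r\rceil\}$, with $\sum_jw_j=1$ and $\sum_j jw_j=r$. Since $f$ and $m$ are linear between consecutive integers,
$$\sum_jw_jf(j)=f(r),\qquad \sum_{j<Q}w_j=m(r).$$

**Map Phase Design.** Split the files into batches $\mathcal B_{i,\mathcal A}$, indexed by $i\in[h]$ and $\mathcal A\subseteq[Q]$, with
$$|\mathcal B_{i,\mathcal A}|=\frac{Nw_{|\mathcal A|}}{h\binom{Q}{|\mathcal A|}}.$$
Assume for now that these sizes are integers. Batch $\mathcal B_{i,\mathcal A}$ is mapped by the solvers in $\mathcal A$, and also by helper $i$ unless $\mathcal A=[Q]$. Each solver maps a fraction $\sum_jw_jj/Q=r/Q$ of the files. Each helper maps a fraction $m(r)/h\le r/Q$.

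**Shuffle Phase Design.** Let $V_{i,\mathcal A,q}$ be the concatenation of the values $v_{q,n}$ with $n\in\mathcal B_{i,\mathcal A}$. For each nonempty $\mathcal S\subseteq[Q]$, helper $i$ sends
$$\bigoplus_{q\in\mathcal S}V_{i,\mathcal S\setminus\{q\},q}.$$
Solver $q\in\mathcal S$ knows every term except its own, so it recovers that term. Taking $\mathcal S=\mathcal A\cup\{q\}$ shows that it recovers $V_{i,\mathcal A,q}$ whenever $q\notin\mathcal A$. The scheme is therefore valid, and
$$L=\frac1Q\sum_{j<Q}w_j\frac{\binom{Q}{j+1}}{\binom Qj}=\sum_jw_jf(j)=f(r).$$

If $r$ is rational, the batch sizes are integers for all multiples $N$ of a suitable integer. In general, round each size up and fill the extra places with dummy files whose values are zero. This adds at most $h2^Q$ files, so it changes $p$ and $L$ by $O(1/N)$.

Statement 1 of Remark 3 follows by taking $r=r^*$ if $r^*>0$, and by letting $r\downarrow0$ if $r^*=0$.

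## V. Converse

### A. Key Lemma

**Lemma 1 (Communication Load with $h$ Helpers).** Consider any scheme with $h$ helpers, and put $r=Qp$. Then
$$L\ \ge\ f(r)+e_h(r),\qquad\text{where}\quad e_h(r)=\frac1{Q^3}\max\Big\{0,\;m(r)-\frac{hr}{Q}\Big\}.$$

**Remark 4.** In Section IV the helpers jointly map a fraction $m(r)$ of the files, whereas $h$ helpers can map a fraction at most $hr/Q$. The lemma says that any shortfall raises the load strictly above $f(r)$.

The proof is in the Appendix. We first deduce statements 2 and 3 of Remark 3.

### B. Converse Bounds for Sequential Implementation

By Lemma 1 and Remark 1, every scheme satisfies
$$c_{\rm m}p+c_{\rm s}L\ \ge\ c_{\rm m}\frac rQ+c_{\rm s}f(r)\ \ge\ \tau-c_{\rm r}.$$
Its execution time is therefore at least $\tau$, which is statement 2. If some server reduces two or more functions, the time is at least $\tau+c_{\rm r}$.

For statement 3, it remains to consider schemes with exactly $Q$ solvers and $h=K-Q$ helpers. The hypothesis on $K$ says that $hr^*/Q<m(r^*)$. That is, $e_h(r^*)>0$. Since $e_h$ is nonincreasing,
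$$e_h(r)>0\qquad\text{for all } r\le r^*. \tag{5}$$
By Lemma 1, the execution time is at least $G(Qp)$, where
$$G(r)=c_{\rm m}\frac rQ+c_{\rm s}\big(f(r)+e_h(r)\big)+c_{\rm r}.$$
For $r\le r^*$, we have $G(r)>\tau$ by (5). For $r>r^*$, we have $G(r)>\tau$ because $r^*$ is the largest minimizer. The function $G$ is continuous on $[0,Q]$ and does not depend on $N$ or $T$. Hence statement 3 holds with $\delta=\min\{c_{\rm r},\,\min G-\tau\}>0$. This proves Theorem 1. ∎

### C. Converse Bounds for Parallel Implementation

Replace the sum of the Map and Shuffle times by their maximum. Statement 2, the reduction to $Q$ solvers, and (5) follow exactly as above. Now
$$G(r)=\max\Big\{c_{\rm m}\frac rQ,\;c_{\rm s}\big(f(r)+e_h(r)\big)\Big\}+c_{\rm r}.$$
By Remark 1, $\tau-c_{\rm r}=c_{\rm m}r^*/Q=c_{\rm s}f(r^*)$. For $r>r^*$, the first term of the maximum exceeds this value. For $r\le r^*$, the second term exceeds it, by (5) and because $f$ is decreasing. So $G>\tau$ on $[0,Q]$, and the same choice of $\delta$ proves Theorem 2. ∎

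## VI. Conclusion and Future Directions

The minimum execution time and the minimum number of servers in [1] both follow from one counting bound, applied to two sets of files. We have not reproved the general inequality of [1], [3], which has other applications, since these theorems do not need it. Nor have we optimized the constant $Q^{-3}$, since only its positivity matters here. It would be interesting to know whether a similarly short count gives the exact execution time when servers are scarce, as studied in [4].

## Appendix: Proof of Lemma 1

For each file $n$, let $\mathcal A_n$ be the set of functions whose solver maps $n$, and let $j_n=|\mathcal A_n|$. The solver of each function maps at most $pN$ files, so
$$\frac1N\sum_{n}j_n\le Qp=r. \tag{6}$$

**Step 1: Counting.** Fix an ordering of $[Q]$ and a set $\mathcal B$ of files. Let $\mathcal F$ be the set of pairs $(q,n)$ such that $n\in\mathcal B$ and $q$ comes strictly before every element of $\mathcal A_n$. Call a server *active* if it maps the file of some pair in $\mathcal F$. We claim that
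$$T|\mathcal F|\le\sum_{k\text{ active}}\ell_k. \tag{7}$$

Consider the $2^{T|\mathcal F|}$ arrays that are zero outside $\mathcal F$. An inactive server sees only zeros, so it sends the same message for all of them. It therefore suffices to show that distinct arrays of this kind produce distinct tuples $(X_1,\dots,X_K)$.

Suppose that two of them produce the same tuple, and let $q$ be the earliest row in which they differ. If the solver of $q$ maps file $n$, then $q\in\mathcal A_n$. So column $n$ can be nonzero only in rows before $q$, and there the two arrays agree. This solver thus has the same columns and the same messages in both cases, and it decodes the same row $q$. This contradiction proves (7).

**Step 2: Averaging.** Choose the ordering uniformly at random, and let $n\in\mathcal B$. If $q\in\mathcal A_n$, then $(q,n)\notin\mathcal F$. Each of the other $Q-j_n$ functions $q$ is first in $\mathcal A_n\cup\{q\}$ with probability $1/(j_n+1)$. Hence
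$$\mathbb E|\mathcal F|=\sum_{n\in\mathcal B}\frac{Q-j_n}{j_n+1}=Q\sum_{n\in\mathcal B}f(j_n).$$
Let $L_{\rm sol}=\frac1{QNT}\sum_{k\text{ solver}}\ell_k$ be the part of the load sent by the solvers. We take expectations in (7) for two choices of $\mathcal B$.

First take $\mathcal B=[N]$. *The solver of the first function is inactive*: if it maps $n$, then $\mathcal A_n$ contains the first function, and nothing comes before that function. Each solver plays this role with probability at least $1/Q$. Therefore
$$\frac1N\sum_nf(j_n)\ \le\ L-\frac{L_{\rm sol}}{Q}. \tag{8}$$

Next take $\mathcal B$ to be the set of files mapped by no helper. Now all helpers are inactive, so
$$L_{\rm sol}\ \ge\ \frac1N\sum_{n\in\mathcal B}f(j_n)\ \ge\ \frac1{Q^2N}\sum_{n\in\mathcal B}m(j_n)\ \ge\ \frac1{Q^2}\Big(\frac1N\sum_nm(j_n)-hp\Big). \tag{9}$$
The second inequality uses $f(j)\ge f(Q-1)=Q^{-2}$ for $j<Q$. The third holds because $m\le1$ and at most $hpN$ files lie outside $\mathcal B$.

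**Step 3: Convexity.** For both $\varepsilon=0$ and $\varepsilon=Q^{-3}$, inequalities (8) and (9) give
$$L\ \ge\ \frac1N\sum_n(f+\varepsilon m)(j_n)-\varepsilon hp.$$
The function $f+\varepsilon m$ is decreasing, and it is also convex. Indeed, adding $Q^{-3}m$ to $f$ changes only the slope on $[Q-1,Q]$, from $-Q^{-2}$ to $-(Q+1)/Q^3$. If $Q\ge2$, this still exceeds the preceding slope, which is $-(Q+1)/(Q^2(Q-1))$ by (1).

Jensen's inequality and (6) now give
$$L\ \ge\ f(r)+\varepsilon\Big(m(r)-\frac{hr}{Q}\Big).$$
Taking the better of the two values of $\varepsilon$ proves the lemma. ∎

**Remark 5.** Fixed message lengths are not essential. Suppose only that $\ell_k\ge H(X_k)$ for a uniformly random array, which is the property used in [1]. Step 1 works equally well when the entries outside $\mathcal F$ are fixed to arbitrary constants. So, conditioned on those entries, the active messages have joint entropy $T|\mathcal F|$, and (7) follows again.
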